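\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\def\e{\epsilon}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\BH}{{\bf B}_{\calH}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\SVC}{SVC}

\begin{document}
\title[Optimal exponents for weak regular partitions]{Optimal exponents for the growth of weak regular partitions in 3-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

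\begin{abstract}
Given a hereditary property $\calH$ of $3$-uniform hypergraphs, let $M_{\calH}(\e)$ be the number of parts needed for weak $\e$-regular partitions of its large members. By results of Terry and of Gishboliner, Shapira and Wigderson, this function has constant, polynomial, exponential or tower growth. We determine the extent of the exponential range. Every property in it satisfies $2^{\Omega(1/\e)}\leq M_{\calH}(\e)\leq 2^{\e^{-11/3-o(1)}}$, and every exponent in $[1,11/3]$ occurs. We also find the slowest polynomial and exponential rates in each uniformity $k$. They are $\Theta(\e^{-1/(k-1)})$ and, for $k\geq 3$, $2^{\Theta(\e^{-1/(k-2)})}$. These results answer several questions of Terry.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{hereditary $k$-graph property} is a class of finite $k$-uniform hypergraphs which is closed under isomorphism and deletion of vertices. The subject of this paper is the size of regular partitions in such a class, for the weak form of regularity introduced by Chung \cite{Chung} and Haviland--Thomason \cite{HT}. We write $M_{\calH}(\e)$ for the least $M$ such that all large enough members of $\calH$ have an $\e$-regular partition into at most $M$ parts (see Section \ref{sec:pre} for definitions).

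Alon, Fox and Zhao \cite{AFZ} pointed out that for graphs, $M_{\calH}$ jumps from polynomial to tower growth. Terry \cite{T2} found four ranges for $3$-graphs, one of them lying between a single and a double exponential. Gishboliner, Shapira and Wigderson \cite{GSW} reduced the double exponential to a single one, and Sheats and Terry \cite{ST} extended the classification to all uniformities.

\begin{theorem}[\cite{T2,GSW,ST}]\label{thm:known}
Let $k\geq 3$. For every hereditary $k$-graph property $\calH$ there are $C,C'>0$ such that one of the following holds for all small $\e$.
\begin{enumerate}
\item (Tower) $\Tw(\e^{-C})\leq M_{\calH}(\e)\leq \Tw(\e^{-C'})$, where $\Tw$ is the tower function.
\item (Exponential) $2^{\e^{-C}}\leq M_{\calH}(\e)\leq 2^{\e^{-C'}}$.
\item (Polynomial) $\e^{-C}\leq M_{\calH}(\e)\leq \e^{-C'}$.
\item (Constant) $M_{\calH}(\e)=C$.
\end{enumerate}
\end{theorem}

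Theorem \ref{thm:known} does not say where the ranges begin and end. For $3$-graphs, \cite[Theorem 1.11]{T2} gives the lower bounds $2^{\Omega(\e^{-1/8})}$ in (2) and $\Omega(\e^{-1/8})$ in (3), while the exponent $C'$ which \cite{GSW} provides in (2) depends on $\calH$. Terry \cite{T2} asked for the optimal exponents, and whether the ranges contain further jumps. Our main result locates both ends of the exponential range and the bottom of the polynomial range.

\begin{theorem}\label{thm:main}
For every hereditary $3$-graph property $\calH$, one of the following holds as $\e\to 0$.
\begin{enumerate}
\item (Tower) $\Tw(\e^{-C})\leq M_{\calH}(\e)\leq \Tw(\e^{-C'})$ for some $C,C'>0$.
\item (Exponential) $2^{\Omega(\e^{-1})}\leq M_{\calH}(\e)\leq 2^{O(\e^{-11/3}\log^{16}(1/\e))}$.
\item (Polynomial) $\Omega(\e^{-1/2})\leq M_{\calH}(\e)\leq \e^{-C}$ for some $C>0$.
\item (Constant) $M_{\calH}(\e)=C$ for some $C\geq 1$.
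\end{enumerate}
The exponents $1$, $11/3$ and $1/2$ are all best possible.
\end{theorem}

At the level of exponents, the exponential range has no further jumps. Here and below, $\tO$ hides a power of $\log(1/\e)$.

\begin{theorem}\label{thm:all}
For every $\alpha\in[1,11/3]$ there is a hereditary $3$-graph property $\calH$ such that
$$2^{\Omega(\e^{-\alpha})}\leq M_{\calH}(\e)\leq 2^{\tO(\e^{-\alpha})}.$$
\end{theorem}

We prove the two lower bounds in every uniformity. The case $k=2$ of part (1) below improves the bound $\e^{-1+o(1)}$ of \cite{T2} to $\Omega(\e^{-1})$, which answers another question from that paper.

\begin{theorem}\label{thm:k}
Suppose $\calH$ is a hereditary $k$-graph property.
\begin{enumerate}
\item If $k\geq 2$ and $M_{\calH}$ is unbounded, then $M_{\calH}(\e)=\Omega(\e^{-1/(k-1)})$.
\item If $k\geq 3$ and $M_{\calH}$ has no polynomial upper bound, then $\log M_{\calH}(\e)=\Omega(\e^{-1/(k-2)})$.
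\end{enumerate}
Each bound is attained, up to the implied constant, by some $\calH$.
\end{theorem}

The upper bound in Theorem \ref{thm:main}(2) comes from a regularity lemma for $3$-graphs of bounded slicewise VC-dimension. Such $3$-graphs have bounded partitions in which most densities are near $0$ or $1$, by Chernikov--Towsner \cite{CT} and Terry--Wolf \cite{TW}. Double and single exponential bounds for these partitions are the main results of \cite{T1} and \cite{GSW}, respectively.

\begin{theorem}\label{thm:svc}
For every $d$ there is $C=C(d)$ such that for all small $\e$, every $3$-graph $H$ with $\SVC(H)\leq d$ has an $\e$-regular partition with at most $2^{C\e^{-11/3}\log^{16}(1/\e)}$ parts.
\end{theorem}

We now describe the proof of Theorem \ref{thm:svc}. In \cite{T2}, a triple of parts is shown to be regular by making its density $\e^4$-close to $0$ or $1$. We allow more exceptions than this, and control their position instead. First, two players holding vertices $x$ and $y$ can approximate the neighborhood of the pair $xy$ by exchanging polylogarithmically many bits. This step is modeled on the protocol of Yannakakis \cite{Y} for the clique versus independent set problem. Next, a partition with $2^{\tO(1/(\e\sigma))}$ parts ensures that in all but an $\e$-fraction of the triples of parts, the transcripts of the three pairs have pairwise mutual information at most $\sigma$. A fixed point argument then shows that the exceptions which can cause irregularity have density $\tO(\sigma^{3/2})$. Solving $\sigma^{3/2}=\e^4$ gives the exponent $1+8/3$.

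Several problems remain open. We do not know whether a logarithmic factor is needed in Theorem \ref{thm:svc}, or what replaces $11/3$ when $k\geq 4$. We have also not determined which exponents above $1/2$ occur in the polynomial range, and we prove nothing new about the tower range.

\subsection{Outline}
Section \ref{sec:pre} collects definitions and quoted results. Section \ref{sec:prot} constructs the protocol, and Section \ref{sec:upper} proves Theorem \ref{thm:svc}. Section \ref{sec:lower} proves Theorem \ref{thm:k}. Section \ref{sec:ex} proves Theorem \ref{thm:all}, and then deduces Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:pre}

\subsection{Regular partitions}
Logarithms are to base $2$, and $[n]=\{1,\ldots,n\}$. Let $H=(V,E)$ be a $k$-graph. The \emph{weight} of $X\subseteq V$ is $\mu(X)=|X|/|V|$, and the weight of a tuple of sets is the product of their weights. The \emph{density} of $(X_1,\ldots,X_k)$ is the proportion of tuples in $X_1\times\cdots\times X_k$ whose entries form an edge. We call $(X_1,\ldots,X_k)$ \emph{$\e$-regular} if its density changes by at most $\e$ on passing to any subsets $X_i'\subseteq X_i$ with $|X_i'|\geq\e|X_i|$. A partition $\calP$ of $V$ is \emph{$\e$-regular} if the tuples in $\calP^k$ which are not $\e$-regular have total weight at most $\e$. These are the conventions of \cite{T2,ST}. A tuple whose density is within $\e^{k+1}$ of $0$ or $1$ is $\e$-regular.

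\subsection{VC-dimension}
The \emph{VC-dimension} of a family of sets is the largest size of a set on which the family cuts out all subsets. The \emph{link} of a vertex $y$ in a $3$-graph $H$ is the graph of pairs $xz$ with $xyz\in E$. The \emph{slicewise VC-dimension} $\SVC(H)$ is the largest VC-dimension of the family of neighborhoods in a link. We use the packing lemma and the $\e$-net theorem in the following forms.

\begin{fact}\label{fact:vc}
Let $\mathcal F$ be a family of subsets of $V$ with VC-dimension at most $d$, and let $\gamma>0$ be small in terms of $d$.
\begin{enumerate}[(a)]
\item \cite{Haussler} There are $\gamma^{-O(d)}$ subsets of $V$ such that each member of $\mathcal F$ differs from one of them in at most $\gamma|V|$ elements.
\item \cite{HW} With probability at least $1-\gamma$, a uniform sample of $\lceil\gamma^{-2}\rceil$ points meets every set $F\triangle F'$ with $F,F'\in\mathcal F$ and $\mu(F\triangle F')>\gamma$.
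\end{enumerate}
\end{fact}

\subsection{Blowups and closeness}
All hereditary properties are assumed to have arbitrarily large members. A \emph{blowup} of a $k$-graph $H$ replaces each vertex $v$ by a class $V_v$, so that $k$ vertices from distinct classes form an edge exactly when the original vertices do. It is \emph{plain} if it has no other edges. Following \cite{T2}, let $\BH$ consist of those $H$ for which $\calH$ contains blowups of $H$ with all classes arbitrarily large. By heredity, the class sizes can then be prescribed. We say $\calH$ is \emph{close to} $\calH'$ if each $n$-vertex member of $\calH$ can be made into a member of $\calH'$ by changing $o(n^k)$ edges.

\begin{fact}\label{fact:her}
Let $\calH,\calH'$ be hereditary $k$-graph properties.
\begin{enumerate}[(a)]
\item If $\calH$ is close to $\calH'$, then $M_{\calH}(2\e)\leq M_{\calH'}(\e)$ for small $\e$.
\item $\BH$ is a hereditary property, and $\calH$ is close to $\BH$.
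\item Suppose $M_{\calH}$ has no polynomial upper bound. For every $m$, some member of $\BH$ consists of $(k-1)$-sets $e_1,\ldots,e_m$ and further vertices $b_S$, $S\subseteq[m]$, where $e_i\cup\{b_S\}$ is an edge if and only if $i\in S$.
\item If $k=3$ and $\calH$ is not in the tower range, then $\calH$ is close to a hereditary property of bounded slicewise VC-dimension.
\end{enumerate}
\end{fact}

Parts (a)--(c) are in \cite[Sections 2 and 3]{ST}. Part (b) rests on the removal lemma of \cite{RS}, and (c) on the polynomial regularity lemma of \cite{CS,FPS}. Part (d) is in \cite[Section 5]{T2}.

\subsection{Probability}
We write $\Ent$ for Shannon entropy and $\I$ for mutual information, and use their basic properties freely. We also need the following observation.

\begin{fact}\label{fact:bits}
If $U,U'$ are independent random bits and $b$ is a most likely value of $U$, then $\Prob(U\neq b)\leq\Prob(U\neq U')$.
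\end{fact}

Indeed, the right side is a weighted average of $\Prob(U\neq0)$ and $\Prob(U\neq 1)$.

\section{A protocol for neighborhoods of pairs}\label{sec:prot}

In this section and the next, $H=(V,E)$ is a $3$-graph, and $f\colon V^3\to\{0,1\}$ is the symmetric function indicating its edges. We assume that for each $y$, the sets $\{z:f(x,y,z)=1\}$, $x\in V$, form a family of VC-dimension at most $d$. This holds with $d=\SVC(H)+1$. In this section, implied constants depend on $d$, and $\zeta>0$ is small in terms of $d$.

In a \emph{protocol}, Alice holds $x\in V$ and Bob holds $y\in V$. They send bits one at a time. The previous bits determine who speaks, and the new bit is a function of the previous bits and the speaker's input. The resulting word is the \emph{transcript}, which we pad to a fixed length. The inputs consistent with a partial transcript form a rectangle $A\times B$. Our inputs are uniform and independent, so given a partial transcript they are uniform on its rectangle.

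\begin{lemma}\label{lem:guess}
Let $m=\lceil\zeta^{-2}\rceil$ and $z_1,\ldots,z_m\in V$. There is a protocol of length $O(\log^3(1/\zeta))$ after which Bob can guess the vector $(f(x,y,z_i))_{i\in[m]}$ correctly with probability at least $1-\zeta$.
\end{lemma}
\begin{proof}
Put $\delta=\zeta^4$. By Fact \ref{fact:vc}(a), there are $R=\zeta^{-O(1)}$, colorings $\chi_i\colon V\to[R]$ and sets $N_{i,r}\subseteq V$ such that, for all $x$ and $i$, the sets $\{y:f(x,y,z_i)=1\}$ and $N_{i,\chi_i(x)}$ differ in at most $\delta^{d+4}|V|$ elements. Let $W_x$ be the union over $i$ of these symmetric differences, so $\mu(W_x)\leq m\delta^{d+4}$.

A \emph{test} is a triple $t=(i,r,r')\in[m]\times[R]^2$, and we put $S_t=N_{i,r}\setminus N_{i,r'}$. A set $A'$ of inputs for Alice \emph{kills} $t$ if $\{r,r'\}\not\subseteq\chi_i(A')$. A set $B'$ of inputs for Bob \emph{kills} $t$ if $|B'\cap S_t|<\delta|B'|$. Given a nonempty list $\calL$ of tests, call a nonempty set \emph{useful} if it kills at least $2^{-d-1}|\calL|$ of them.

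\begin{claim}\label{cl:round}
Suppose $|W_x\cap B|\leq\delta^{d+3}|B|$ for all $x\in A$. Then either $A$ can be partitioned into at most $(mR+1)^d$ useful sets, or $B$ can be partitioned into at most $\delta^{-d-1}$ useful sets and a remainder of size less than $\delta|B|$.
\end{claim}
\begin{proof}
A \emph{pattern} is a subset of $V$ defined by at most $d$ conditions of the form $\chi_i(x)=r$. Starting from $A$, remove the intersection of the current set with a pattern whenever that intersection is useful. No pattern is used twice. So if the first alternative fails, we reach a nonempty $A^*\subseteq A$ which meets no pattern in a useful set. Similarly, remove from $B$ useful sets of size at least $\delta^{d+1}|B|$ for as long as possible. If the second alternative fails, we reach $B^*\subseteq B$ with $|B^*|\geq\delta|B|$ which has no such subset.

We choose tests $t_l=(i_l,r_l,r'_l)$, for $l=1,\ldots,d+1$, so that after $j$ steps the $2^j$ sets
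$$A_J=\{x\in A^*:\chi_{i_l}(x)=r_l\text{ for }l\in J,\ \chi_{i_l}(x)=r'_l\text{ for }l\in[j]\setminus J\}\qquad(J\subseteq[j])$$
are nonempty, and $B_j=B^*\cap S_{t_1}\cap\cdots\cap S_{t_j}$ has size at least $\delta^{j+1}|B|$. If $j\leq d$, none of these $2^j+1\leq 2^{d+1}$ sets is useful. Hence some test in $\calL$ is killed by none of them, and it serves as $t_{j+1}$.

At the end, pick $x_J\in A_J$ for each $J\subseteq[d+1]$. Since $\delta^{d+2}>2^{d+1}\delta^{d+3}$, some $y\in B_{d+1}$ lies in no $W_{x_J}$. Then $f(x_J,y,z_{i_l})=1$ exactly when $l\in J$, contrary to the choice of $d$.
\end{proof}

The protocol has $\lfloor\log R\rfloor+1$ \emph{phases}. Each phase starts with $\calL$ equal to the list of all tests, and repeats the following \emph{round} until $\calL$ is empty. Let $A\times B$ denote the current rectangle. Alice says whether $|W_x\cap B|>\delta^{d+3}|B|$, and if so the players abort. Otherwise Claim \ref{cl:round} applies to the updated rectangle. The player whose set it partitions announces the piece containing his or her input. If this is Bob's remainder, they abort. If not, they delete from $\calL$ the tests killed by that piece.

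A phase has $O(\log(1/\zeta))$ rounds, each using $O(\log(1/\zeta))$ bits, so the length is as claimed. Since $\Prob(y\in W_x)\leq m\delta^{d+4}$, Markov's inequality shows that a given round aborts with probability at most $m\delta+\delta$.

Suppose there is no abort, and fix $i$. For a given phase, let $P$ and $P'$ be the values of $\chi_i(A)$ at its start and end. There is a phase with $|P'|>|P|/2$. Bob takes the first one, and guesses $f(x,y,z_i)$ to be the majority value of $1[y\in N_{i,r}]$ over $r\in P'$.

To bound the error, fix any phase. Call $r\in P$ \emph{misleading} if, during this phase, a message of Bob deletes a test $t\in\{(i,\chi_i(x),r),(i,r,\chi_i(x))\}$ with $y\in S_t$. Each test is deleted at most once in the phase. Given $x$ and a partial transcript ending with a message of Bob which deletes $t$, the probability that $y\in S_t$ is less than $\delta$. So the expected proportion of misleading colors in $P$ is at most $2\delta$, and this proportion exceeds $1/4$ with probability at most $8\delta$.

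If Bob uses this phase and guesses wrongly while $y\notin W_x$, then more than $|P|/4$ colors $r\in P'$ satisfy $y\in N_{i,r}\triangle N_{i,\chi_i(x)}$. For such $r$, both $r$ and $\chi_i(x)$ lie in $P'$, so the two corresponding tests were deleted by Bob. Thus $r$ is misleading. Summing over all $i$, phases and rounds, the probability of an abort or a wrong guess is $O(m\delta\log^2(1/\zeta))\leq\zeta$.
\end{proof}

We next remove the dependence of the guess on $y$. We also add noise, so that no single bit changes the distribution of the inputs very much.

\begin{proposition}\label{prop:prot}
There are $T=O(\log^4(1/\zeta))$, a word $\tau(x,y)\in\{0,1\}^T$ determined by $x,y$ and an independent random seed, and a function $F\colon\{0,1\}^T\times V\to\{0,1\}$ such that the following hold.
\begin{enumerate}[(i)]
\item For uniform independent $x,y,z$, we have $\Prob\big(f(x,y,z)\neq F(\tau(x,y),z)\big)\leq10\zeta$.
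\item For fixed $x,y$ and a word $w$ of length at most $T$, the probability that $\tau(x,y)$ begins with $w$ has the form $\alpha_w(x)\beta_w(y)$. Both functions equal $1$ for the empty word. Appending a bit to $w$ multiplies one of them by a function with values in $\{1/3,2/3\}$, and leaves the other unchanged.
\end{enumerate}
\end{proposition}
\begin{proof}
By Fact \ref{fact:vc}(b) and averaging, we can fix $z_1,\ldots,z_m$ so that all but $\zeta|V|$ vertices $y$ have the following property: if $f(x,y,\cdot)$ and $f(x',y,\cdot)$ agree on every $z_i$, then they differ on at most $\zeta|V|$ vertices. Run Lemma \ref{lem:guess}, and let Bob choose an $x'$ consistent with his guess. This gives a function $F_1$ of the transcript, $y$ and $z$ which differs from $f(x,y,z)$ with probability at most $3\zeta$. Then run the same protocol with the players exchanged, obtaining a function $F_2$ of the transcript, $x$ and $z$. Given $z$ and the combined transcript, $F_1$ and $F_2$ are independent. By Fact \ref{fact:bits}, a function of $z$ and the combined transcript differs from $F_1$ with probability at most $6\zeta$, and so from $f$ with probability at most $9\zeta$.

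Now send each bit $O(\log(1/\zeta))$ times, flipping each copy independently with probability $1/3$. Both players continue as though the majority of the copies received had been the bit sent. Let $\tau$ be the word received, and let the seed record the flips. Then (ii) holds. By Chernoff's bound, the majorities reproduce the original transcript with probability at least $1-\zeta$, which gives (i).
\end{proof}

\section{Upper bound in the exponential range}\label{sec:upper}

Let $T,\tau,F$ be as in Proposition \ref{prop:prot}. We first give a criterion for a triple of sets to be regular, and then find a partition in which most triples meet it.

\subsection{Triples with almost independent transcripts}
Implied constants in this subsection are absolute. Fix nonempty $X_1,X_2,X_3\subseteq V$ and choose $x_i\in X_i$ uniformly and independently. Using independent seeds, set
$$\tau_1=\tau(x_2,x_3),\qquad\tau_2=\tau(x_3,x_1),\qquad\tau_3=\tau(x_1,x_2).$$
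We write $f$ for $f(x_1,x_2,x_3)$, and $i,j,l$ always denote $1,2,3$ in some order. We assume that, for some $0<\xi\leq\sigma\leq1$ and all such $i,j,l$,
\begin{equation}\label{eq:good}
\Prob\big(f\neq F(\tau_i,x_i)\big)\leq\xi\qquad\text{and}\qquad\I(\tau_j;\tau_l)\leq\sigma.
\end{equation}

For words $w_1,w_2,w_3$ of length at most $T$, let $p_i(w_i)$ be the probability that $\tau_i$ begins with $w_i$. Let $r_i=r_i(w_j,w_l)$ be the probability that $\tau_j$ begins with $w_j$ and $\tau_l$ begins with $w_l$, divided by $p_j(w_j)p_l(w_l)$. By Proposition \ref{prop:prot}(ii),
$$r_1(w_2,w_3)=\frac{\E[\beta_{w_2}(x_1)\alpha_{w_3}(x_1)]}{\E[\beta_{w_2}(x_1)]\,\E[\alpha_{w_3}(x_1)]},$$
and cyclically. Hence $r_i=1$ if $w_j$ or $w_l$ is empty, and appending a bit to either word changes $r_i$ by a factor in $[1/2,2]$. Multiplying the three expressions gives
\begin{equation}\label{eq:prod}
\Prob(\tau_i\text{ begins with }w_i\text{ for all }i)=r_1r_2r_3\,p_1(w_1)p_2(w_2)p_3(w_3).
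\end{equation}
Suppose $w_j,w_l$ are words of fixed lengths drawn \emph{independently} from $p_j,p_l$. The mean of the nonnegative quantity $r_i\ln r_i-r_i+1$ is $\ln2$ times the mutual information of two prefixes of $\tau_j$ and $\tau_l$, so is at most $\sigma\ln 2$. By Markov's inequality, for such independent words,
\begin{equation}\label{eq:rare}
\Prob\big(r_i(w_j,w_l)\notin(1/2,2)\big)\leq5\sigma.
\end{equation}

The following counting lemma is the source of the exponent $3/2$. The ratios in \eqref{eq:prod} may be very large for complete transcripts, so we stop the three protocols at times when they are still bounded.

\begin{lemma}\label{lem:count}
Let $G_i\subseteq\{0,1\}^T$ and $g_i=\Prob(\tau_i\in G_i)$. Then
$$\Prob(\tau_i\in G_i\text{ for all }i)=O(T^3)\big(\sigma^{3/2}+\sigma(g_1+g_2+g_3)+g_1g_2+g_1g_3+g_2g_3\big).$$
\end{lemma}
\begin{proof}
We claim that any three words of length $T$ have prefixes, of lengths $v_1,v_2,v_3$ say, for which
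\begin{equation}\label{eq:stop}
r_i\leq32\text{ for all }i,\qquad\text{and}\qquad r_i\geq2\text{ whenever }v_j,v_l<T.
\end{equation}
For $u\in\{0,\ldots,T\}^3$, let $s_i(u)=\max(0,\log r_i)$, evaluated at the prefixes of lengths $u_j,u_l$. Extend $s_i$ to $[0,T]^3$ by multilinear interpolation on each unit cube. Then $s_i$ is continuous, depends only on $u_j,u_l$, and vanishes if either of them is $0$. Also $|s_i(u)-s_i(\lfloor u\rfloor)|\leq2$. Put
$$\Phi_i=3+s_i-s_j-s_l.$$
By Brouwer's theorem, the map with coordinates $\max(0,\min(T,u_i+\Phi_i(u)))$ has a fixed point $u\in[0,T]^3$. At this point, $\Phi_i\leq0$ if $u_i<T$, and $\Phi_i\geq0$ if $u_i>0$. We cannot have $u_i=0$, since then $\Phi_i=3+s_i>0$. So $\Phi_i\geq0$ for all $i$, with equality when $u_i<T$. As $\Phi_j+\Phi_l=6-2s_i$, it follows that $s_i(u)\leq3$, with equality when $u_j,u_l<T$. Thus $v=\lfloor u\rfloor$ satisfies \eqref{eq:stop}.

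Now fix $v\in\{0,\ldots,T\}^3$. Let $\Sigma_v$ be the set of triples $(w_1,w_2,w_3)$ of lengths $v_1,v_2,v_3$ which satisfy \eqref{eq:stop}, and have $w_i\in G_i$ whenever $v_i=T$. By the claim and \eqref{eq:prod}, the probability in the lemma is at most $32^3\sum_v(p_1\times p_2\times p_3)(\Sigma_v)$. If $v_j=v_l=T$, the summand is at most $g_jg_l$. If $v_i=T$ and $v_j,v_l<T$, it is at most $5\sigma g_i$ by \eqref{eq:rare}. If all $v_i<T$, then each of the three two-coordinate projections of $\Sigma_v$ has measure at most $5\sigma$. The Loomis--Whitney inequality \cite{LW} then bounds the summand by $(5\sigma)^{3/2}$.
\end{proof}

Next we show that, away from a few vertices, $f$ is essentially constant unless at least two transcripts are unusual.

\begin{lemma}\label{lem:cover}
There are $b\in\{0,1\}$, sets $X_i^0\subseteq X_i$ with $|X_i^0|=O(\sigma)|X_i|$, and sets $G_i\subseteq\{0,1\}^T$ with $\Prob(\tau_i\in G_i)=O(\sigma)$ such that the following holds. If $\calN$ is the event that $x_i\notin X_i^0$ for all $i$, then
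$$\Prob(\calN,\ f\neq b,\text{ and }\tau_i\in G_i\text{ for at most one }i)=O(\xi).$$
\end{lemma}
\begin{proof}
Given $(x_1,\tau_2,\tau_3)$, the vertices $x_2$ and $x_3$ are independent, and hence so are the bits $F(\tau_2,x_2)$ and $F(\tau_3,x_3)$. By Fact \ref{fact:bits}, some function $F'=F'(x_1,\tau_2,\tau_3)$ satisfies $\Prob(f\neq F')\leq3\xi$. In particular, $\Prob(F'\neq F(\tau_1,x_1))\leq4\xi$.

Let $w$ be a copy of $\tau_1$ which is independent of everything else. By Proposition \ref{prop:prot}(ii), the law of $(x_1,\tau_1,\tau_2,\tau_3)$ has density $r_2r_3$ with respect to the law of $(x_1,w,\tau_2,\tau_3)$. Therefore
$$\Prob\big(F'\neq F(w,x_1),\ r_2(w,\tau_3)>1/2,\ r_3(w,\tau_2)>1/2\big)\leq16\xi.$$
By \eqref{eq:rare}, each of the last two conditions fails with probability at most $5\sigma$. Fix a value of $w$ for which these three conditional probabilities are at most $64\xi$, $20\sigma$ and $20\sigma$, and put $h_1=F(w,\cdot)$. We obtain sets of words $G_{1,2},G_{1,3}$ with $\Prob(\tau_j\in G_{1,j})\leq20\sigma$ and
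$$\Prob\big(f\neq h_1(x_1),\ \tau_2\notin G_{1,2},\ \tau_3\notin G_{1,3}\big)\leq67\xi.$$
Define $h_i$ and $G_{i,j}$ for $i=2,3$ in the same way, and let $G_i=G_{j,i}\cup G_{l,i}$.

Each $h_i(x_i)$ differs from $f$ with probability $O(\sigma)$. Since $h_1(x_1)$ and $h_2(x_2)$ are independent, Fact \ref{fact:bits} gives $b$ such that every $h_i(x_i)$ differs from $b$ with probability $O(\sigma)$. Let $X_i^0=\{x\in X_i:h_i(x)\neq b\}$. On the event in the statement, there is $i$ with $\tau_j\notin G_j$, $\tau_l\notin G_l$ and $f\neq h_i(x_i)$. So this event has probability at most $201\xi$.
\end{proof}

\begin{proposition}\label{prop:reg}
There is an absolute constant $c>0$ such that the following holds for small $\e$. If $T\leq\e^{-1/2}$ and \eqref{eq:good} holds with $\xi=\e^5$ and $\sigma=c\e^{8/3}T^{-2}$, then $(X_1,X_2,X_3)$ is $\e$-regular.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:cover}. Add to $G_i$ all words $w$ with $\Prob(x_j\in X_j^0\text{ or }x_l\in X_l^0\mid\tau_i=w)>1/2$. The conclusions of the lemma remain true. Put $\rho=\xi+T^3\sigma^{3/2}=\e^5+c^{3/2}\e^4$.

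Let $D_i(w)=\{x\in X_i:F(w,x)\neq b\}$, and call this set \emph{light} if $|D_i(w)|\leq\e^2|X_i|/10$. Let $K_i$ be the set of $w\notin G_i$ for which $D_i(w)$ is not light, and set
$$q_i=\Prob(\tau_i\in K_i),\qquad a_i=\Prob\big(\calN,\ \tau_i\in K_i,\ x_i\in D_i(\tau_i)\big).$$
Since $x_i$ is independent of $(x_j,x_l,\tau_i)$, we have $a_i\geq\frac12q_i(\e^2/10-O(\sigma))\geq\e^2q_i/40$. On the other hand, outside an event of probability $O(\xi)$, the event defining $a_i$ implies $f\neq b$, and then $\tau_j\in G_j$ and $\tau_l\in G_l$ by Lemma \ref{lem:cover}. Applying Lemma \ref{lem:count} to $K_i,G_j,G_l$ gives
$$a_i\leq O(\rho)+O(T^3\sigma)q_i\leq O(\rho)+a_i/2,$$
where we used $T^3\sigma\leq c\e^{13/6}$. Hence $a_i=O(\rho)$. Lemma \ref{lem:count} also shows that $\Prob(\tau_i\in G_i\text{ for all }i)=O(\rho)$. Consequently, whenever $f\neq b$, at least one of the following occurs.
\begin{enumerate}[(a)]
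\item $x_i\in X_i^0$ for some $i$.
\item For some $i$, the set $D_i(\tau_i)$ is light and contains $x_i$.
\item A fixed event of probability $O(\rho)$.
\end{enumerate}

Take $X_i'\subseteq X_i$ with $|X_i'|\geq\e|X_i|$, and condition on $x_i\in X_i'$ for all $i$. Now (a) has probability $O(\sigma/\e)$, and (c) has probability $O(\rho/\e^3)$. The vertex $x_i$ is still independent of $\tau_i$, so (b) has probability at most $3\e/10$. If $c$ and $\e$ are small, the sum is at most $\e$. Thus the densities of all such triples $(X_1',X_2',X_3')$, including $(X_1,X_2,X_3)$ itself, lie in $[0,\e]$ if $b=0$ and in $[1-\e,1]$ if $b=1$.
\end{proof}

\subsection{Choosing the partition}
The next lemma is a variant of the pinning lemma \cite{Mon,RT}. Its greedy use below resembles the density-restoring partitions of \cite{GPW}.

\begin{lemma}\label{lem:pin}
Let $\phi_\theta\colon V\to\{0,1\}^T$ be a function depending on a random parameter $\theta$, and let $n>0$. Every nonempty $U\subseteq V$ has a subset $X$ with $|X|\geq2^{-nT}|U|$ and the following property. If $x\in X$ is uniform and independent of $\theta$, then $\I(\psi(x);\phi_\theta(x)\mid\theta)\leq T/n$ for every $\psi\colon X\to\{0,1\}^T$.
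\end{lemma}
\begin{proof}
For a partition $\calQ$ of $U$, let $\calQ(x)$ be the part containing a uniform $x\in U$. Choose $\calQ$ to minimize
$$\Ent(\calQ(x))+n\,\Ent(\phi_\theta(x)\mid\theta,\calQ(x)).$$
Comparison with the trivial partition gives $\Ent(\calQ(x))\leq nT$, so the largest part $X$ has size at least $2^{-nT}|U|$. Splitting $X$ into the fibers of $\psi$ changes the displayed quantity by $|X|/|U|$ times $\Ent(\psi(x))-n\I(\psi(x);\phi_\theta(x)\mid\theta)$, where now $x$ is uniform in $X$. This change is nonnegative, and $\Ent(\psi(x))\leq T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:svc}]
Apply Proposition \ref{prop:prot} with $10\zeta=\e^7$, so that $T=O_d(\log^4(1/\e))$. Take $\xi,\sigma$ from Proposition \ref{prop:reg}, and put $n=6T/(\e\sigma)$. Let $\theta$ consist of a uniform $y\in V$ and a seed, and let $\phi_\theta(x)=\tau(x,y)$. Starting with $U=V$, repeatedly remove a set given by Lemma \ref{lem:pin}, until the remainder has weight at most $\e/10$. Together with the remainder, these sets form a partition $\calP$ with
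$$\log|\calP|\leq nT+O(\log(1/\e))=O(T^4\e^{-11/3}).$$

Fix a part $X$ other than the remainder, and let $x\in X$ be uniform. Let $\theta'$ be an independent copy of $\theta$, with vertex $z$, and use its seed to define $\tau(z,x)$. For each value of $\theta'$, this word is a function of $x$. So Lemma \ref{lem:pin} gives $\I(\tau(z,x);\tau(x,y)\mid\theta,\theta')\leq T/n$. Given the parts $Y\ni y$ and $Z\ni z$, the variables $x,\theta,\theta'$ are still independent. By the chain rule,
\begin{align*}
\I(\tau(z,x);\tau(x,y)\mid Y,Z)&\leq\I(\theta',\tau(z,x);\,\theta,\tau(x,y)\mid Y,Z)\\
&=\I(\tau(z,x);\tau(x,y)\mid\theta,\theta')\leq T/n.
\end{align*}
By Markov's inequality, the triples of parts which avoid the remainder and violate the second condition of \eqref{eq:good} have weight at most $3T/(n\sigma)=\e/2$. Those which violate the first condition have weight at most $3\e^7/\xi=3\e^2$. Those which involve the remainder have weight at most $3\e/10$. All other triples are $\e$-regular by Proposition \ref{prop:reg}.
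\end{proof}

\section{The slowest polynomial and exponential rates}\label{sec:lower}

In this section we prove Theorem \ref{thm:k}.

\subsection{Lower bound lemma}
In a $k$-graph, a tuple of sets $(S_1,\ldots,S_{k-1})$ \emph{splits} a set $P$ if there are $P^0,P^1\subseteq P$, each of size at least $\e|P|$, such that $(P^b,S_1,\ldots,S_{k-1})$ has density $b$. The lower bound lemmas of \cite{T2} also rest on the fact that splitting causes irregularity. The gain here comes from adding up the irregular weight directly.

\begin{lemma}\label{lem:split}
Let $\calP$ be an $\e$-regular partition of a $k$-graph, where $\e<1/2$. Let $\mathcal S$ be a family of $(k-1)$-tuples of sets of weight at least $2\e$, whose Cartesian products are pairwise disjoint. For ${\bf S}\in\mathcal S$, let $\nu({\bf S})$ be the total weight of the parts split by ${\bf S}$. Then
$$\sum_{{\bf S}\in\mathcal S}\nu({\bf S})\,\mu(S_1)\cdots\mu(S_{k-1})\leq2^{k-1}\e.$$
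\end{lemma}
\begin{proof}
For a set $S$ of weight at least $2\e$, let $S^*$ be the union of the sets $S\cap Y$ with $Y\in\calP$ and $|S\cap Y|\geq\e|Y|$. Then $\mu(S^*)\geq\mu(S)-\e\geq\mu(S)/2$. If ${\bf S}$ splits $P\in\calP$, then every point of $P\times S_1^*\times\cdots\times S_{k-1}^*$ lies in a tuple of parts having large subtuples of densities $0$ and $1$. Such a tuple is not $\e$-regular. These products are disjoint for distinct pairs $(P,{\bf S})$, and the lemma follows.
\end{proof}

\subsection{Jump from constant to polynomial}

\begin{proof}[Proof of Theorem \ref{thm:k}(1)]
A $(k-1)$-set $e$ \emph{separates} vertices $a,a'\notin e$ if exactly one of $e\cup\{a\}$ and $e\cup\{a'\}$ is an edge. Vertices which no set separates are \emph{twins}. Equivalently, their transposition is an automorphism, so this is an equivalence relation. If the members of $\BH$ had boundedly many twin classes, these classes would form an $\e$-regular partition of every large member. Then $M_{\calH}$ would be bounded by Fact \ref{fact:her}(a),(b). So members of $\BH$ contain arbitrarily large sets of pairwise non-twins.

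Let $m=\lfloor\e^{-1/(k-1)}/(8k^2)\rfloor$, and take such a set $Z_0$ which is large in terms of $m$. We use a halving procedure as in \cite[Appendix C]{T2}. Given $Z_{i-1}$, choose $e_i$ separating two of its vertices. Adjacency to $e_i$ divides $Z_{i-1}\setminus e_i$ into two nonempty sets. Let $Z_i$ be the larger, and choose $a_i$ in the other. We get distinct sets $e_1,\ldots,e_m$ such that $e_i$ separates $a_i$ from $a_j$ for all $j>i$. Restrict to the $N\leq km$ vertices used, and take a large blowup in $\calH$ with equal classes.

Let $\calP$ be an $\e$-regular partition of this blowup. By Lemma \ref{lem:split}, the parts split by the classes of some $e_i$ have weight at most $(2km)^{k-1}\e\leq1/(4k)$. Any other part $P$ satisfies $|P\cap V_{a_i}|\geq\e|P|$ for at most one $i$. Computing the weight of $\bigcup_iV_{a_i}$, we find
$$\frac mN\leq\frac1{4k}+m\e+\frac{|\calP|}{N}\leq\frac1{2k}+\frac{|\calP|}N.$$
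Hence $|\calP|\geq m/2$.

For sharpness, consider induced sub-$k$-graphs of plain blowups of perfect matchings. The argument above gives the lower bound for this property. Call the blowup of an edge a \emph{block}, and let $\delta=\e^{1/(k-1)}/2$. Divide each block of weight at least $\delta$ into its classes. Merge the other blocks into at most $1/\delta+1$ groups of weight at most $2\delta$. This gives $O(1/\delta)$ parts. A tuple of parts has density $0$ or $1$ unless all its entries are the same group, and these tuples have weight at most $(2\delta)^{k-1}=\e$.
\end{proof}

\subsection{Jump from polynomial to exponential}

\begin{proof}[Proof of Theorem \ref{thm:k}(2)]
Let $m=\lfloor c\e^{-1/(k-2)}\rfloor$, where $c=c(k)>0$ is small. Take a large blowup in $\calH$ of the $k$-graph in Fact \ref{fact:her}(c). Choose it so that the classes of the $b_S$ share half the weight equally, and the remaining classes share the other half equally. Let $\calP$ be an $\e$-regular partition, and let $\nu_i$ be the weight of the parts split by the classes of $e_i$. The sets $e_i$ are distinct, so Lemma \ref{lem:split} gives
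$$\textstyle\sum_i\nu_i\leq(4km)^{k-1}\e\leq m/8.$$
Choose a uniform vertex from the classes of the $b_S$. Let $S$ be its index and $P$ its part. By the definition of splitting, the bit $1[i\in S]$ can be predicted from $P$ with error probability at most $2\nu_i+2\e$. The average of these bounds is at most $1/3$. Writing $h$ for the binary entropy function, subadditivity and concavity give
$$m=\Ent(S)\leq\log|\calP|+m\,h(1/3).$$
Thus $\log|\calP|=\Omega(m)$.

For sharpness, we use the $k$-uniform version of the example in \cite[Section 7]{T2}. Take the $k$-graphs of Fact \ref{fact:her}(c) with the $e_i$ disjoint and no other edges, and close under plain blowups and induced sub-$k$-graphs. The argument above gives the lower bound. Call the blowup of $e_i$ a block, and partition the blocks as in the previous proof, with $\delta=(\e/k)^{1/(k-2)}/2$. Partition the copies of the $b_S$ according to the restriction of $S$ to the blocks of weight at least $\delta$. There are $2^{O(1/\delta)}$ parts. A tuple of parts has density $0$ or $1$ unless $k-1$ of its entries are the same group, and these tuples have weight at most $k(2\delta)^{k-2}=\e$.
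\end{proof}

\section{Growth rates inside the exponential range}\label{sec:ex}

In this section we prove Theorem \ref{thm:all}. The last example, with $k=3$, handles $\alpha=1$. So fix $\alpha\in(1,11/3]$, and allow implied constants to depend on $\alpha$. We define a $3$-graph $H_m$ for each large $m$. The property $\calH_\alpha$ consists of all induced sub-$3$-graphs of plain blowups of these.

\subsection{The construction}
Let $\kappa=1/200$. We distinguish \emph{Case I}, where $\alpha\leq3$, from \emph{Case II}, where $\alpha>3$. Define $\eta$ and $s=\eta m$ as follows:
\begin{align*}
\text{Case I:}&\quad\eta=m^{-1/\alpha},&&s=\eta^{1-\alpha}\leq\eta^{-2};\\
\text{Case II:}&\quad\eta=m^{-2/(\alpha+1)},&&s=\eta^{(1-\alpha)/2}\leq\eta^{-4/3}.
\end{align*}
In both cases $s$ is a positive power of $m$. For a suitable $C=C(\alpha)$, call a bipartite graph \emph{sparse} if for all $\delta\in[\eta,1/2]$ and all subsets $S,S'$ of its two sides,
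\begin{equation}\label{eq:sparse}
e(S,S')\leq C\log(1/\delta)\big(\delta|S||S'|+|S|+|S'|\big).
\end{equation}

\begin{lemma}\label{lem:sparse}
\begin{enumerate}[(a)]
\item A random bipartite graph with sides of size at most $m$ and edge probability $\eta$ is sparse with probability $1-O(m^{-4})$.
\item Let $\delta\in[\eta,1/2]$. Give the vertices of a sparse graph weights in $[0,\delta]$, with sum at most $1$ on each side. Then the sum over all edges of the product of the two weights is $O(\delta\log(1/\delta))$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $L\geq2$, Chernoff's bound shows that
$$e(S,S')\leq3L\eta|S||S'|+3(|S|+|S'|)\log m/\log L$$
fails with probability at most $m^{-3(|S|+|S'|)}$. Take a union bound over nonempty $S,S'$. The choice $L=2$ gives \eqref{eq:sparse} for $\delta\leq\sqrt\eta$, and $L=\eta^{-1/2}$ gives it for $\delta>\sqrt\eta$. For (b), apply \eqref{eq:sparse} to the sets of vertices of weight greater than $t$ and $t'$ on the two sides, and integrate over $(t,t')\in[0,\delta]^2$.
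\end{proof}

We define disjoint sets $I_1,I_2,I_3$ of \emph{types} and a set $\Lambda\subseteq I_1\times I_2\times I_3$. Each type has a \emph{head}, and some of the three sides are \emph{active}. Side indices are taken modulo $3$. The graphs below exist by Lemma \ref{lem:sparse}(a) and Chernoff's bound.

\emph{Case I.} Let $|I_1|=1$, $|I_2|=\lfloor\kappa m\rfloor$ and $|I_3|=m$. Each type is its own head. Choose a sparse graph $G\subseteq I_2\times I_3$ with degrees $(1+o(1))s$ in $I_2$ and $(1+o(1))\kappa s$ in $I_3$. Put $\Lambda=I_1\times G$. Only side $1$ is active.

\emph{Case II.} Each $I_j$ is a copy of $[m]\times[\lfloor\kappa s\rfloor]$, and the head of a type is its first coordinate. Choose $\Gamma\subseteq[m]^3$ so that fixing any one coordinate leaves a sparse graph, and fixing any two leaves $(1+o(1))s$ elements. Let $\Lambda$ consist of the triples of types whose heads form an element of $\Gamma$. All three sides are active.

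In both cases $\Lambda$ has density $(1+o(1))\eta$. For each active side $j$, the set $I_{j+1}$ has size $N=(1+o(1))\kappa\eta^{-\alpha}$.

Suppose side $j$ is active. For $i\in I_j$ and $y\in I_{j+1}$, let $L(i,y)$ be the set of heads of those types in $I_{j+2}$ which complete $i,y$ to an element of $\Lambda$. Then $|L(i,y)|=(1+o(1))s$. The vertices of type $i$ are the pairs $(i,a)$, where $a$ is a function on $I_{j+1}$ with $a(y)\in L(i,y)$ for all $y$. Call $y$ \emph{blocked} if $a(y')=a(y)$ for some $y'\neq y$, where in Case II we require $y'$ to have the same head as $y$. The vertex $(i,a)$ \emph{selects} $\lambda\in\Lambda$ if
$$\lambda_j=i,\qquad\lambda_{j+1}\text{ is not blocked},\qquad a(\lambda_{j+1})\text{ is the head of }\lambda_{j+2}.$$
For uniformly random $a$, a union bound shows that each $y$ is blocked with probability at most $2\kappa$. An inactive side $j$ has one vertex of each type $i$, and this vertex selects every $\lambda\in\Lambda$ with $\lambda_j=i$. Observe that
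\begin{equation}\label{eq:linear}
\text{two vertices on different sides select at most one common element of }\Lambda.
\end{equation}
In Case I this is immediate. In Case II, suppose the sides are $j$ and $j+1$. The first vertex determines the head of $\lambda_{j+2}$. Among the types with that head, the function of the second vertex sends at most one unblocked type to the head of $\lambda_j$.

The \emph{main edges} of $H_m$ are the triples, with one vertex on each side, whose members all select the same element of $\Lambda$. We add further edges which force regular partitions to respect types. Let $Q=\lceil\eta^{-1/2}\rceil$. There are at most $3\eta^{-\alpha}\leq Q^8$ types, so we may give them distinct codes in $[Q]^8$. Add vertices $u_{l,q}$ for $(l,q)\in[8]\times[Q]$, and one more vertex $w$. The \emph{auxiliary edges} are the triples $v\,u_{l,q}\,w$ for which the code of the type of $v$ has $l$th digit $q$. This completes the definition of $H_m$.

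In a blowup, vertices inherit their types and selections. We write $V_1,V_2,V_3$ for the three sides, $U_{l,q}$ for the class of $u_{l,q}$, and $W$ for the class of $w$.

\subsection{The lower bound}

\begin{proposition}\label{prop:lb}
$\log M_{\calH_\alpha}(\e)=\Omega(\e^{-\alpha})$.
\end{proposition}
\begin{proof}
Let $K=10^4$, and choose $m$ with $K\e\leq\eta\leq2K\e$. Take a large plain blowup of $H_m$ in which each of $V_1,V_2,V_3,\bigcup U_{l,q}$ and $W$ has weight $1/5$. Divide the weight of $V_j$ equally among its types, and that of a type equally among its classes. Give all $U_{l,q}$ the same size. Suppose for a contradiction that $\calP$ is an $\e$-regular partition with $\log|\calP|\leq\kappa^2N$.

For $v\in V^*=V_1\cup V_2\cup V_3$, let $P(v)$ be its part, and let $X(v)$ be the set of vertices in $P(v)$ with the same type as $v$. Choose $\lambda\in\Lambda$ uniformly, and then independently choose a uniform vertex $v_j$ of type $\lambda_j$ for each $j$. Put $P_j=P(v_j)$ and $X_j=X(v_j)$. By the degree conditions, the law of $v_j$ is within $o(1)$ of uniform on $V_j$ in total variation.

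\begin{claim}\label{cl:pure}
For each $j$, we have $|X_j|\geq|P_j|/2000$ with probability at least $0.99$.
\end{claim}
\begin{proof}
By Lemma \ref{lem:split}, the parts split by some pair $(U_{l,q},W)$ have weight at most $800Q\e=o(1)$. Let $P$ be any other part with $|P\cap V^*|\geq|P|/1000$. For each $l$, some value of the $l$th digit occurs on at least $|P|/(1000Q)\geq\e|P|$ vertices of $P\cap V^*$. As $P$ is not split, fewer than $\e|P|$ vertices of $P\cap V^*$ have a different $l$th digit. So all but $8\e|P|$ of them have one type. Therefore the vertices $v\in V^*$ with $|X(v)|<|P(v)|/2000$ have weight at most $1/1000+o(1)$, while $V_j$ has weight $1/5$.
\end{proof}

\begin{claim}\label{cl:unif}
For each active $j$, with probability at least $0.9$, the proportion of vertices in $X_j$ which select $\lambda$ lies in $[1/(2s),2/s]$.
\end{claim}
\begin{proof}
Fix $i\in I_j$. Let $v$ be a uniform vertex of type $i$, let $a$ be its function, and put $X=X(v)$. The values $a(y)$ are independent, so
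$$\textstyle\sum_{y\in I_{j+1}}\I(X;a(y))\leq\I(X;a)\leq\log|\calP|\leq\kappa^2N.$$
Independently of $v$, choose $y\in I_{j+1}$ and then $z\in L(i,y)$ uniformly. By Pinsker's inequality, the laws of $(X,y,a(y))$ and $(X,y,z)$ have $\ell^1$-distance at most $2\kappa$. Discarding from the first law the outcomes where $y$ is blocked changes it by at most $2\kappa$. Thus, if $p$ is the proportion of vertices in $X$ for which $y$ is unblocked and sent to $z$, then
$$\E\big|\,|L(i,y)|\,p-1\big|\leq4\kappa.$$
So $|L(i,y)|\,p\in[2/3,4/3]$ with probability at least $1-12\kappa=0.94$. Given $\lambda_j=i$, the joint law of $\lambda_{j+1}$ and the head of $\lambda_{j+2}$ is within $o(1)$ of that of $(y,z)$. The claim follows.
\end{proof}

With probability at least $1/2$, all the events in the two claims hold. We show that $(P_1,P_2,P_3)$ is then not $\e$-regular. Choose $X_j'\subseteq X_j$ of size $\lceil\e|P_j|\rceil$ containing as many vertices which select $\lambda$ as possible. On an active side, at least $|P_j|/(4000s)$ vertices of $X_j$ select $\lambda$, so their proportion in $X_j'$ is at least $\min(1,(8000s\e)^{-1})$. On an inactive side the proportion is $1$. The density of $(X_1',X_2',X_3')$ is the product of the three proportions. It exceeds $2\e$, because
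$$\frac1{8000s\e}\geq\frac{K^2\e}{8000}\quad\text{in Case I},\qquad\frac1{(8000s\e)^3}\geq\frac{K^4\e}{8000^3}\quad\text{in Case II}.$$
On the other hand, at least $|X_1|/2\geq\e|P_1|$ vertices of $X_1$ do not select $\lambda$. Using them in place of $X_1'$ gives density $0$.

Finally, $(v_1,v_2,v_3)$ is uniform on a set of $(1+o(1))\eta|V|^3/125$ triples. So the irregular triples of parts have weight at least $(1+o(1))\eta/250>\e$, a contradiction. Hence $\log M_{\calH_\alpha}(\e)>\kappa^2N=\Omega(\e^{-\alpha})$.
\end{proof}

\subsection{The upper bound}
We must now treat all values of $m$ and all class sizes.

\begin{proposition}\label{prop:ub}
$\log M_{\calH_\alpha}(\e)=\tO(\e^{-\alpha})$.
\end{proposition}
\begin{proof}
Let $H=(V,E)$ be an induced sub-$3$-graph of a plain blowup of $H_m$, and put $\delta=\e/\log^2(1/\e)$. If $\eta>\delta$, partition $V$ into its classes. All densities are then $0$ or $1$, and $\log|V(H_m)|=O(N\log m)=\tO(\e^{-\alpha})$. So assume $\eta\leq\delta$.

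The weight of a type or head means the weight of the set of vertices having it. Call a type or a set $U_{l,q}$ \emph{negligible} if its weight is less than $\e^7$. Form an initial partition as follows. Its parts are $W$, each non-negligible type, each non-negligible $U_{l,q}$, and the union of the negligible $U_{l,q}$. The vertices of negligible type are divided according to their side and the non-negligible sets $U_{l,q}$ which match their code. There are $\e^{-O(1)}$ parts.

Call an edge negligible if it meets a negligible type and is main, or meets a negligible $U_{l,q}$. By \eqref{eq:linear}, and since codes have eight digits, there are $O(\e^7)|V|^3$ negligible edges. In any refinement of the initial partition, a triple of parts containing a negligible edge contains only negligible edges. Apart from a family of weight $O(\e^3)$, such triples have density at most $\e^4$, and so are $\e$-regular. Triples containing a non-negligible auxiliary edge have density $1$, and triples without edges are regular. Up to order, it remains to consider triples $(X_1,X_2,X_3)$ whose types are non-negligible and form some $\lambda\in\Lambda$.

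We declare some of these $\lambda$ to be \emph{resolved}, and refine the initial partition according to the set of resolved elements which a vertex selects. Triples with resolved $\lambda$ then have density $0$ or $1$. Call a head \emph{big} if its weight is at least $\delta$, and \emph{small} if its weight is less than $\delta^3$.

In Case I, $\lambda$ is resolved if $\lambda_2$ or $\lambda_3$ is big. A vertex of $V_1$ selects at most one element through any given type in $I_2\cup I_3$. So each part is cut into at most $(\e^{-7}+1)^{1/\delta}=2^{\tO(1/\e)}$ pieces. By Lemma \ref{lem:sparse}(b), the triples with unresolved $\lambda$ have weight $O(\delta\log(1/\delta))=o(\e)$.

In Case II, $\lambda$ is resolved if it has at least two big heads and no small head. Fix a type on side $j$. In a resolved $\lambda$ through this type, one of the other two heads is big and neither is small. By \eqref{eq:sparse}, there are $O(\delta^{-3}\log(1/\delta))$ possibilities for this pair of heads. For each pair, a vertex selects elements with at most one value of $\lambda_{j+1}$, and its selection depends on $\lambda_{j+2}$ only through the head. So each part is cut into $2^{\tO(\e^{-3})}$ pieces, which is allowed since $\alpha>3$.

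Applying Lemma \ref{lem:sparse}(b) with one head fixed shows that the triples with at most one big head have weight $o(\e)$. Finally, consider the triples in which $\lambda_{j+2}$ has a small head. If $v_j$ selects the triple of types of $(v_1,v_2,v_3)$, then $v_j$ and $v_{j+1}$ determine the head of $v_{j+2}$. So there are at most $\delta^3|V|^3$ such vertex triples with this head small. By Markov's inequality, outside a family of triples of parts of weight $\delta^3/\e^2=o(\e)$, at most $\e^2|X_j|$ vertices of $X_j$ select $\lambda$. In that case every subtriple with $|X_j'|\geq\e|X_j|$ has density at most $\e$, so the triple is $\e$-regular.

In both cases, the irregular triples have total weight $o(\e)$.
\end{proof}

Propositions \ref{prop:lb} and \ref{prop:ub} complete the proof of Theorem \ref{thm:all}. We can now deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
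Apply Theorem \ref{thm:known} with $k=3$. In the exponential and polynomial ranges, Theorem \ref{thm:k} gives the stated lower bounds and shows that they are attained. In the exponential range, Fact \ref{fact:her}(d) shows that $\calH$ is close to a property of bounded slicewise VC-dimension. The upper bound then follows from Theorem \ref{thm:svc} and Fact \ref{fact:her}(a). By Theorem \ref{thm:all}, the exponent $11/3$ cannot be lowered.
\end{proof}

\end{document}
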